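\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black, urlcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nout}{\mathcal{N}_{\rm out}}
\newcommand{\Nhole}{\mathcal{N}_{\rm hole}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Free fermions beyond the Fermi momentum]{Free fermions beyond the Fermi momentum \\ in traps and cavities}
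\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fermi gas released from a trap expands ballistically. In the semiclassical picture it stays inside a ball whose radius grows at the Fermi velocity. Luck and Krapivsky asked for the mean number of fermions found outside this moving edge, for general traps and in higher dimensions. We determine its leading asymptotics in every dimension $d$, as the number $N$ of fermions grows. For potentials that are asymptotically homogeneous of any degree $a>0$, it is of order $N^{a(d-1)/((a+1)d)}$, and the constant is an integral of Airy-type functions over the space of lines. For a cavity with Lipschitz boundary, it is of order $N^{(d-1)/d}\log N$, and the constant is proportional to the area of the wall. No symmetry of the trap or the cavity is assumed.
\end{abstract}


\maketitle

\section{Introduction and main results}

\subsection{Release of a trapped Fermi gas}

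Let $d\ge1$. Let $H$ be either a Schr\"odinger operator $-\Delta+V$ on $\R^d$ with a confining potential, or the Dirichlet Laplacian of a bounded open set $\Omega\subset\R^d$. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues and $u_1,u_2,\dots$ for an orthonormal basis of eigenfunctions. In the Dirichlet case these are extended by zero to $\R^d$. The ground state of non-interacting fermions with Fermi energy $k^2$ is the Slater determinant of the $u_j$ with $\lambda_j\le k^2$. It contains $N=\cN(k):=\#\{j:\lambda_j\le k^2\}$ particles.

Suppose that the confinement is switched off at time zero, so that each orbital evolves into $e^{it\Delta}u_j$. If $\inf V=0$, or in the Dirichlet case, a classical particle of energy at most $k^2$ has momentum at most $k$. The classical cloud therefore ends at the \emph{moving edge} $|x|\approx 2kt$. The quantum cloud does not. By the large-time asymptotics of the free evolution \cite[Theorem IX.31]{RS2}, the mean number of fermions outside the edge tends to
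\begin{equation}\label{def Nout}
\Nout(k):=\lim_{t\to\infty}\sum_{\lambda_j\le k^2}\int_{|x|>2kt}|e^{it\Delta}u_j|^2\,dx=\sum_{\lambda_j\le k^2}\int_{|\xi|>k}|\widehat u_j(\xi)|^2\,d\xi,
\end{equation}
where $\widehat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx$. Thus $\Nout(k)$ is the mean number of fermions whose momentum is classically forbidden.

Luck and Krapivsky \cite{LK26} recently studied the expansion of the cloud for isotropic traps. For the one-dimensional harmonic trap, they note that $\Nout$ tends to the small constant $0.061258\ldots$. In \cite[Section 4]{LK26} they pose its evaluation for more general traps and in higher dimensions as an open question. Two kinds of confinement have to be distinguished.
\begin{itemize}
\item[(a)] \textbf{Power-law traps.} Here $V$ grows like $|x|^a$. The fastest particles sit near the bottom of the trap, and their momenta exceed $k$ by an amount of order $k^{-1/(a+1)}$.
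\smallskip
\item[(b)] \textbf{Cavities.} Here the gas is held by a hard wall, which formally corresponds to $a=\infty$. Every scale of excess momentum between $1$ and $k$ now contributes.
\end{itemize}
Earlier work related to \eqref{def Nout} concerns the following cases, see also Table~\ref{Table}.
\begin{itemize}
\item For the \textbf{isotropic harmonic} trap, positions and momenta have the same law, so one can use results on the spatial edge. The edge density in dimension $d$ was found by Dean, Le Doussal, Majumdar and Schehr \cite{DLMS16}. Deleporte and Lambert \cite{DL21} proved the universality of the spatial edge for smooth potentials. For other traps the spatial edge gives no information on momenta.
\smallskip
\item For the \textbf{one-dimensional} traps $V(x)=x^{2n}$, Le Doussal, Majumdar and Schehr \cite{LMS18} derived higher-order Airy kernels at the momentum edge, at a physical level of rigour. Their idea of linearising the kinetic energy at the Fermi momentum also underlies our proofs.
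\smallskip
\item For \textbf{hard walls}, De Bruyne et al.\ \cite{DDLMS21} studied the Wigner function, and in particular the momentum density in an interval, where the eigenfunctions are explicit.
\end{itemize}

\begin{table}[h!]
\centering
{\def\arraystretch{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Isotropic harmonic} & \textbf{Degree $a$} & \textbf{Cavity} \\
\hline
$d=1$ & $1$ \quad \cite{LK26} & $1$ \quad (\cite{LMS18} for even $a$) & $\log N$ \quad \cite{DDLMS21} \\
\hline
$d\ge2$ & $N^{\frac{2(d-1)}{3d}}$ \quad \cite{DLMS16} & $N^{\frac{a(d-1)}{(a+1)d}}$ & $N^{\frac{d-1}{d}}\log N$ \\
\hline
\end{tabular}}
\medskip
\caption{The order of $\Nout$ given by Theorems~\ref{Thm_trap} and~\ref{Thm_cavity}. A reference indicates earlier work on the corresponding edge density.}
\label{Table}
\end{table}

In this work we answer the question of \cite{LK26} at leading order, with exact constants, for both kinds of confinement and in all dimensions. Unlike a local scaling limit, the total number \eqref{def Nout} requires control of the whole tail of the momentum density. We obtain this control from the differential equation for the eigenfunctions, after moving everything that is not elliptic into a localised inhomogeneous term. Separation of variables is not used.

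\subsection{Main results}

We begin with traps. Let $a>0$, and let $V_0$ be positively homogeneous of degree $a$, smooth and strictly positive on $\R^d\setminus\{0\}$, with $V_0(0)=0$. We assume that $V$ is real, measurable and locally bounded, that it is smooth outside a ball, and that as $|x|\to\infty$,
\begin{equation}\label{assumption V}
V(x)=V_0(x)+o(|x|^a),\qquad \partial^\alpha V(x)=O(|x|^{a-|\alpha|})\quad\textup{for every }\alpha.
\end{equation}
This covers $V(x)=g|x|^a$ for all $g,a>0$, as well as anisotropic traps. Adding a constant to $V$ does not affect \eqref{assumption V}.

An oriented line is written as $\{y+s\theta:s\in\R\}$ with $\theta\in\Sd$ and $y\in\theta^\perp$. For $\kappa\ge0$ we attach to it the improper integral
\begin{equation}\label{def Psi}
\Psi(\theta,y,\kappa):=\int_{-\infty}^\infty e^{i\kappa s+iW(y+s\theta)}\,ds,\qquad W(y+s\theta):=\int_0^sV_0(y+t\theta)\,dt.
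\end{equation}
The measure $d\theta$ is the surface measure. For $d=1$ it is the counting measure on $\{\pm1\}$, and $\theta^\perp$ is a point of mass one.

\begin{thm}[\textbf{Fermions outside the edge for power-law traps}]\label{Thm_trap}
Let $H=-\Delta+V$, where $V$ satisfies \eqref{assumption V}. Then as $k\to\infty$,
\begin{equation}
\Nout(k)=\bigl(C(V_0)+o(1)\bigr)\,\bigl(2k^{a+2}\bigr)^{\frac{d-1}{a+1}},
\end{equation}
where
\begin{equation}\label{def C}
C(V_0):=\frac1{(2\pi)^{d+1}}\int_{\Sd}\int_{\theta^\perp}\int_0^\infty\kappa\,|\Psi(\theta,y,\kappa)|^2\,d\kappa\,dy\,d\theta .
\end{equation}
Furthermore, $0<C(V_0)<\infty$.
\end{thm}

Weyl's law gives $N\asymp k^{d(a+2)/a}$, which leads to the exponents in Table~\ref{Table}. In particular, in dimension one the number of escaping fermions has a finite limit for every such trap. The constant can be evaluated further in two families.

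\begin{thm}[\textbf{Explicit constants}]\label{Thm_const}
We have the following.
\begin{itemize}
\item[(i)] \textbf{\textup{(One dimension)}} Let $d=1$, $V_0(x)=g|x|^a$ and $b=a+1$. Then
\begin{equation}\label{C 1d}
C(V_0)=\frac{1+\cos(\pi/b)}{2\pi^2}\int_0^\infty\frac{\tanh(x/2)\,\tanh(bx/2)}{\cosh x-\cos(\pi/b)}\,dx.
\end{equation}
\item[(ii)] \textbf{\textup{(Harmonic traps)}} Let $V_0(x)=x\cdot Ax$ with $A$ positive definite. Then
\begin{equation}\label{C harm}
C(V_0)=\frac{2^{3-d}\,12^{-(d+8)/6}}{\Gamma(\frac d2)\,\Gamma(\frac{d+8}6)\,\sqrt{\det A}}\;\frac1{|\Sd|}\int_{\Sd}(\theta\cdot A\theta)^{\frac{d+2}6}\,d\theta.
\end{equation}
\end{itemize}
\end{thm}

For $d=1$ and $a=2$, both formulas give $1/(3\sqrt3\,\pi)=0.061258\ldots$, the value in \cite{LK26}. For $a=1$, formula \eqref{C 1d} gives $(\pi-2)/(4\pi^2)$. As $a\to\infty$ it grows like $\pi^{-2}\log a$, which anticipates the logarithm for hard walls.

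\bigskip

Our last result concerns cavities. We call $\Omega$ Lipschitz if, near each boundary point and in suitable Cartesian coordinates, it is the region below a Lipschitz graph. Let $|\partial\Omega|$ be the area of its boundary; for $d=1$ this is the number of endpoints. Let $v_n$ be the volume of the unit ball of $\R^n$, with $v_0=1$. Along with \eqref{def Nout}, we consider the mean number of holes in the Fermi ball,
\begin{equation}
\Nhole(k):=\sum_{\lambda_j>k^2}\int_{|\xi|\le k}|\widehat u_j(\xi)|^2\,d\xi.
\end{equation}

\begin{thm}[\textbf{Fermions outside the edge for cavities}]\label{Thm_cavity}
Let $H$ be the Dirichlet Laplacian of a bounded Lipschitz open set $\Omega\subset\R^d$. Then as $k\to\infty$, both $\Nout(k)$ and $\Nhole(k)$ are equal to
\begin{equation}\label{def gamma}
\bigl(\gamma+o(1)\bigr)\,k^{d-1}\log k,\qquad \gamma:=\frac{2\,v_{d-1}}{(2\pi)^{d+1}}\,|\partial\Omega|.
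\end{equation}
\end{thm}

For an interval we obtain $\Nout\sim\pi^{-2}\log N$. For the circular well considered in \cite{LK26} we obtain $\Nout\sim\pi^{-2}\sqrt N\log N$. No assumption is made on the billiard flow.

The constant $\gamma$ also appears in Widom's formula for the variance of the number of particles of the infinite Fermi gas in $\Omega$, see \cite{Wi82,Gi06,So13}. That formula concerns a Fourier multiplier cut off in space. It does not apply to the spectral projection of the Dirichlet Laplacian.

\begin{rem}[Partially filled shells]
The proofs remain valid if $\lambda_j\le k^2$ is replaced by $\lambda_j<k^2$ in \eqref{def Nout}. By monotonicity, the asymptotics of $\Nout$ therefore hold for every $N$-particle ground state, with $k^2=\lambda_N$.
\end{rem}

\begin{rem}[Weyl's law]
In a cavity, Parseval's identity gives
\begin{equation}\label{Parseval}
\sum_j|\widehat u_j(\xi)|^2=(2\pi)^{-d}|\Omega|,
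\end{equation}
which is the starting point of \cite{LY83}. It follows that $\cN(k)-(2\pi)^{-d}v_d|\Omega|k^d=\Nout(k)-\Nhole(k)$. By Theorem~\ref{Thm_cavity}, this difference is $o(k^{d-1}\log k)$. This may be compared with Courant's bound $O(k^{d-1}\log k)$, see \cite{Co20,NS05}.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Section_prelim} collects some Hilbert--Schmidt identities and sets up a symbol calculus adapted to the Fermi sphere. Section~\ref{Section_apriori} contains the a priori estimate for traps. Theorems~\ref{Thm_trap} and~\ref{Thm_const} are proved in Section~\ref{Section_trap}, and Theorem~\ref{Thm_cavity} in Section~\ref{Section_cavity}.

\section{Preliminaries}\label{Section_prelim}

We write $D=-i\nabla$, $e_\xi(x)=e^{i\xi\cdot x}$ and $\jb{t}=(1+|t|^2)^{1/2}$. The norm of $L^2$ is $\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_\HS$. The constants $c,C>0$ may change from line to line and never depend on $k$.

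\subsection{Hilbert--Schmidt identities}

Let $B$ be a bounded operator, $F$ a bounded function, and $\rho\in L^2\cap L^\infty$ a real function. Computing the integral kernel in the Fourier representation, we get
\begin{equation}\label{HS1}
\|F(D)\rho B\|_\HS^2=\frac1{(2\pi)^d}\int|F(\xi)|^2\,\|B^*(\rho e_\xi)\|^2\,d\xi\le\frac{\|F\|^2\,\|\rho\|^2}{(2\pi)^d}\,\|B\|_{\rm op}^2.
\end{equation}
Let $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$ and $\phi_{q,\xi}(x)=e_\xi(x)\phi(x-q)$. These coherent states resolve the identity, so
\begin{equation}\label{HS2}
\|B\|_\HS^2=\frac1{(2\pi)^d}\iint\|B\phi_{q,\xi}\|^2\,dq\,d\xi.
\end{equation}

Let $E>0$, and let $H$ be a Dirichlet Laplacian, or $H=-\Delta+U$ with $U\ge-E$. By the Feynman--Kac formula, the kernel of $e^{-H/E}$ is at most $e$ times the free heat kernel. Since $\one(H\le E)\le e^{1-H/E}$, we obtain
\begin{equation}\label{heat}
\sum_{\lambda_j\le E}|u_j(x)|^2\le CE^{d/2},
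\end{equation}
where $C$ depends only on $d$.

\subsection{A symbol calculus adapted to the Fermi sphere}\label{Subsec_calculus}

For a parameter $K\ge2$, set
\begin{equation}\label{def T}
T(\xi):=\frac{|\xi|^2-K^2}{2K},\qquad m(\xi):=\jb{T(\xi)}^{1/2}.
\end{equation}
We also write $T$ for the operator $T(D)$. It satisfies
\begin{equation}\label{conj T}
e_{-\xi}\,T\,e_\xi=T(\xi)+\frac{\xi}{K}\cdot D+\frac{|D|^2}{2K}.
\end{equation}
Since $|T(\xi)|\ge\frac12\bigl||\xi|-K\bigr|$, we have
\begin{equation}\label{m integrals}
\int_{\R^d}m^{-2d-2}\,d\xi\le CK^{d-1},\qquad\int_{|\xi|\le2K}m^{-3}\,d\xi\le CK^{d-1}.
\end{equation}
Moreover, $|\nabla T|^2=1+2T/K\le3m^2$ and $\partial_i\partial_jT=\delta_{ij}/K$. Hence $m\ge1$ is $1$-Lipschitz, and $|\partial^\beta T|\le Cm^{2-|\beta|}$ for all $\beta$.

Consider the metric $\jb{y}^{-2}|dy|^2+m(\xi)^{-2}|d\xi|^2$. The functions $\jb y$ and $m$ are $1$-Lipschitz and bounded below by $1$. So the metric is slowly varying and temperate in the sense of H\"ormander, with structure constants independent of $K$. Its Planck function is
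\[
h:=\jb y^{-1}m^{-1}\le1.
\]
Sums, products and real powers of $\jb y$, $m$ and positive constants are admissible weights. For such a weight $M$, the class $S(M)$ consists of the symbols with
\[
|\partial_y^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\,M\,\jb y^{-|\alpha|}m^{-|\beta|}.
\]
For example, $T\in S(m^2)$ and $m^s\in S(m^s)$. Also $\chi(T)\in S(1)$ if $\chi$ is smooth and $\chi'$ has compact support.

Let $b^w$ be the Weyl quantisation of $b$, which acts on tempered distributions. We use the following facts from \cite[Sections 18.5 and 18.6]{Ho85}.
\begin{itemize}
\item[(W1)] If $b_i\in S(M_i)$, then $b_1^wb_2^w=(b_1\#b_2)^w$. For every $n$,
\[
b_1\#b_2=b_1b_2+c_1+\dots+c_{n-1}+r_n.
\]
Here $c_j\in S(h^jM_1M_2)$ is supported in $\operatorname{supp}b_1\cap\operatorname{supp}b_2$, and $r_n\in S(h^nM_1M_2)$.
\item[(W2)] If $b\in S(1)$, then $b^w$ is bounded on $L^2$.
\item[(W3)] We have $\|b^w\|_\HS^2=(2\pi)^{-d}\iint|b|^2$.
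\end{itemize}
The bounds in (W1) and (W2) depend only on the structure constants and on finitely many seminorms. In particular, they are uniform in $K$.

\section{An a priori estimate for the Fermi projection}\label{Section_apriori}

Throughout this section and the next, $V$ satisfies \eqref{assumption V} and $k$ is large. We put
\[
\ell:=(2k)^{\frac1{a+1}},\qquad K:=k\ell=(2k^{a+2})^{\frac1{a+1}},\qquad V_k(y):=\ell^{-a}V(\ell y).
\]
The dilation $x=\ell y$ turns $H-k^2$ into $\ell^a(T+V_k)$, and $-\Delta-k^2$ into $\ell^aT$. Therefore
\begin{equation}\label{Nout HS}
\Nout(k)=\|\one(T>0)\,\Pi\|_\HS^2,\qquad\Pi:=\one(T+V_k\le0).
\end{equation}
By \eqref{assumption V}, $V_k\to V_0$ locally uniformly, and $V_k\ge-1$ for large $k$.

Choose $R_0\ge1$ so that $V_k(y)\ge\max(2,c|y|^a)$ for $|y|\ge R_0$ and all large $k$. Take $\zeta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $\{|y|\le R_0\}$. We split
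\[
V_k=U+G,\qquad U:=(1-\zeta)V_k+2\zeta,\qquad G:=\zeta\,(V_k-2).
\]
Uniformly in $k$, we then have $U\in S(\jb y^a)$ and $U\ge\max(2,c\jb y^a)$. The function $G$ is uniformly bounded and has a fixed compact support. An eigenfunction $u$ of $T+V_k$ with eigenvalue $\lambda$ solves
\begin{equation}\label{inhomogeneous eq}
(T+U-\lambda)u=-Gu.
\end{equation}
For $\lambda\le0$, the left-hand side is elliptic on $\{T\ge-1\}$.

Fix a smooth function $\chi:\R\to[0,1]$, supported in $[-1,\infty)$ and equal to $1$ on $[-\frac12,\infty)$.

\begin{prop}[\textbf{Weighted bound outside the Fermi sphere}]\label{Prop_apriori}
For $B=\jb y$ and for $B=m(D)^{1/2}$, we have
\[
\|B\,\chi(T)\,\Pi\|_\HS^2\le CK^{d-1}.
\]
\end{prop}

\begin{proof}
Let $\lambda\le0$, $p:=T(\xi)+U(y)-\lambda$ and $M:=m^2+\jb y^a+|\lambda|$. Then $p\in S(M)$, and $p\ge cM$ on $\{T\ge-1\}$. All the symbol bounds in this proof are uniform in $k$ and $\lambda$.

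We construct a parametrix. Put $n=d+1$ and $b_0=\chi(T)$. Suppose that $b_j\in S(h^j)$ is supported in $\{T\ge-1\}$, and set $q_j:=b_j/p\in S(h^jM^{-1})$. By (W1),
\[
q_j\#p=b_j-b_{j+1}-r_j,
\]
where $b_{j+1}\in S(h^{j+1})$ is again supported in $\{T\ge-1\}$, and $r_j\in S(h^{n+1})$. Summing over $0\le j\le n$ gives
\[
\chi(T)=q^w\,(T+U-\lambda)+r^w,\qquad q\in S(m^{-2}),\quad r\in S(h^{n+1}).
\]
For an eigenfunction $u$ with eigenvalue $\lambda$, equation \eqref{inhomogeneous eq} yields $\chi(T)u=-q^wGu+r^wu$.

The symbol of $B$ lies in $S(\jb y\,m^{1/2})$. By (W1) and (W2), the operators
\[
Bq^w\jb y^{-1}m(D)^{3/2},\qquad Br^w\jb y^{n}m(D)^{n}
\]
are uniformly bounded. Hence
\[
\|B\chi(T)u\|\le C\|m(D)^{-3/2}\jb y\,Gu\|+C\|m(D)^{-n}\jb y^{-n}u\|.
\]
The operators on the right do not depend on $\lambda$. We may thus square and sum over an orthonormal eigenbasis of the range of $\Pi$. This gives
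\[
\|B\chi(T)\Pi\|_\HS^2\le C\|m(D)^{-3/2}\jb y\,G\,\Pi\|_\HS^2+C\|m(D)^{-n}\jb y^{-n}\Pi\|_\HS^2.
\]

By \eqref{HS1} and \eqref{m integrals}, the second term is $O(K^{d-1})$. So is the part of the first term with $|\xi|\le2K$. For $|\xi|>2K$ we have $m^2\ge K$, so the remaining part is at most $CK^{-3/2}\|\jb y\,G\,\Pi\|_\HS^2$. Now $\Pi=\one(-\Delta+2KV_k\le K^2)$ and $2KV_k\ge-K^2$. Therefore \eqref{heat} gives $\|\jb y\,G\,\Pi\|_\HS^2\le CK^d$, and the proposition follows.
\end{proof}

Fix $\rho_1\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball, and set $\rho_R(y):=\rho_1(y/R)$.

\begin{lem}\label{Lem_tails}
For all $L,R\ge1$, we have
\[
\|\one(T>L)\,\Pi\|_\HS\le CL^{-1/4}K^{\frac{d-1}2},\qquad\|\one(T>0)(1-\rho_R)\,\Pi\|_\HS\le CR^{-1}K^{\frac{d-1}2}.
\]
\end{lem}

\begin{proof}
The first bound follows from Proposition~\ref{Prop_apriori} with $B=m(D)^{1/2}$.

For the second, let $\chi_0:\R\to[0,1]$ be smooth, supported in $[-\frac14,\infty)$ and equal to $1$ on $[0,\infty)$. The norm in question is at most
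\[
\|(1-\rho_R)\chi(T)\Pi\|_\HS+\|\chi_0(T)(1-\rho_R)(1-\chi(T))\|_\HS.
\]
Since $1-\rho_R\le\jb y/R$, Proposition~\ref{Prop_apriori} with $B=\jb y$ bounds the first term. The family $R(1-\rho_R)$ is bounded in $S(\jb y)$, and $\chi_0$ and $1-\chi$ have disjoint supports. By (W1), $R$ times the operator in the second term has a symbol that is bounded in $S(\jb y\,h^{d+1})$. We conclude by (W3) and \eqref{m integrals}.
\end{proof}

\section{Asymptotics for power-law traps}\label{Section_trap}

By Lemma~\ref{Lem_tails}, only bounded ranges of $T$ and $y$ matter. On these ranges the kinetic energy can be linearised.

\subsection{Proof of Theorem~\ref{Thm_trap}}

For a real function $\rho\in C_c^\infty(\R^d)$, let
\[
\Psi_\rho(\theta,y,\kappa):=\int_\R e^{i\kappa s+iW(y+s\theta)}\rho(y+s\theta)\,ds.
\]
For $L\in(0,\infty]$, define
\[
\|F\|_{(L)}^2:=\frac1{(2\pi)^{d+1}}\int_{\Sd}\int_{\theta^\perp}\int_0^\infty\min(\kappa,L)\,|F(\theta,y,\kappa)|^2\,d\kappa\,dy\,d\theta.
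\]
With this notation, $C(V_0)=\|\Psi\|_{(\infty)}^2$.

\begin{lem}\label{Lem_Psi}
The integral \eqref{def Psi} converges and defines a continuous function of $(\theta,y,\kappa)$ for $\kappa\ge0$. We have $\Psi_{\rho_R}\to\Psi$ pointwise as $R\to\infty$. Moreover, $\|\Psi\|_{(\infty)}>0$.
\end{lem}

\begin{proof}
Let $\Phi(s)=\kappa s+W(y+s\theta)$, with the parameters in a compact set. For $|s|\ge1$ we have $\Phi'\ge c|s|^a$ and $|\Phi''|\le C|s|^{a-1}$. One integration by parts shows that the integral of $e^{i\Phi}$ over any interval in $\{|s|\ge S\}$ is $O(S^{-a})$. The same holds for $e^{i\Phi}\rho_R$ uniformly in $R$, because $\rho_R$ has uniformly bounded variation along lines. This proves the first two assertions.

With $b=a+1$, we have
\[
\Psi(\theta,0,0)=\Gamma\Bigl(1+\frac1b\Bigr)\Bigl[\Bigl(\frac b{V_0(\theta)}\Bigr)^{1/b}e^{\frac{i\pi}{2b}}+\Bigl(\frac b{V_0(-\theta)}\Bigr)^{1/b}e^{-\frac{i\pi}{2b}}\Bigr].
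\]
Since $b>1$, this has positive real part. The last assertion follows by continuity.
\end{proof}

\begin{lem}\label{Lem_local}
For real $\rho\in C_c^\infty(\R^d)$ and $L<\infty$, we have
\[
\lim_{k\to\infty}K^{1-d}\,\|\one(0<T\le L)\,\rho\,\Pi\|_\HS^2=\|\Psi_\rho\|_{(L)}^2.
\]
\end{lem}

\begin{proof}
We use \eqref{HS1} and the coordinates $\xi=(K^2+2K\tau)^{1/2}\theta$, in which $T(\xi)=\tau$. The quantity on the left equals
\begin{equation}\label{polar}
\frac1{(2\pi)^d}\int_{\Sd}\int_0^L\bigl\langle\rho,\one(A_k\le0)\rho\bigr\rangle\Bigl(1+\frac{2\tau}K\Bigr)^{\frac{d-2}2}d\tau\,d\theta,
\end{equation}
where $A_k:=e_{-\xi}(T+V_k)e_\xi$.

Fix $\tau$ and $\theta$. By \eqref{conj T}, $A_k\varphi\to A\varphi$ for every $\varphi\in C_c^\infty$, where
\[
A:=\tau+\theta\cdot D+V_0=e^{-iW}(\tau+\theta\cdot D)e^{iW}.
\]
The last expression defines $A$ as a self-adjoint operator with absolutely continuous spectrum.

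We claim that $C_c^\infty$ is a core for $A$. The compactly supported $u\in L^2$ with $\theta\cdot Du\in L^2$ form a core for $\theta\cdot D$. This set is invariant under multiplication by $e^{\pm iW}$, so it is a core for $A$. Since $V_0$ is locally bounded, mollification approximates its elements in the graph norm, which proves the claim.

The space $C_c^\infty$ is also a core for $A_k$ \cite[Theorem X.28]{RS2}. Hence $A_k\to A$ in the strong resolvent sense \cite[Theorem VIII.25]{RS1}. The spectral measures of $\rho$ therefore converge weakly, and the limit has no atoms. Applying Plancherel's theorem along each line, we get
\[
\bigl\langle\rho,\one(A_k\le0)\rho\bigr\rangle\longrightarrow\|\one(\theta\cdot D\le-\tau)\,e^{iW}\rho\|^2=\frac1{2\pi}\int_{\theta^\perp}\int_\tau^\infty|\Psi_\rho|^2\,d\kappa\,dy.
\]
Dominated convergence in \eqref{polar} finishes the proof.
\end{proof}

We can now combine these ingredients.

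\begin{proof}[Proof of Theorem~\ref{Thm_trap}]
Let $n_k:=(K^{1-d}\Nout(k))^{1/2}$. By \eqref{Nout HS} and Lemma~\ref{Lem_tails}, $n_k$ is bounded, and
\[
\Bigl|n_k-K^{\frac{1-d}2}\|\one(0<T\le L)\rho_R\Pi\|_\HS\Bigr|\le C(L^{-1/4}+R^{-1}).
\]
Let $n_*$ be a limit point of $n_k$. We apply Lemma~\ref{Lem_local} and then let $L\to\infty$. This gives
\begin{equation}\label{nstar}
\bigl|n_*-\|\Psi_{\rho_R}\|_{(\infty)}\bigr|\le C/R.
\end{equation}

Next, let $R'\ge R$ and apply Lemma~\ref{Lem_local} to $\rho=\rho_{R'}-\rho_R$. By the second bound in Lemma~\ref{Lem_tails}, we have $\|\Psi_{\rho_{R'}}-\Psi_{\rho_R}\|_{(L)}\le C/R$ for every $L$. Let $L\to\infty$ and then $R'\to\infty$. Lemma~\ref{Lem_Psi} and Fatou's lemma give
\[
\|\Psi-\Psi_{\rho_R}\|_{(\infty)}\le C/R.
\]
Together with \eqref{nstar}, this shows that $\|\Psi\|_{(\infty)}$ is finite and equal to $n_*$. Hence $n_k^2\to C(V_0)$. The limit is positive by Lemma~\ref{Lem_Psi}.
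\end{proof}

\subsection{Proof of Theorem~\ref{Thm_const}}

\begin{proof}[Proof of Theorem~\ref{Thm_const} (i)]
Rescaling $s$ and $\kappa$ shows that $C(V_0)$ does not depend on $g$, so we take $g=1$. The two directions contribute equally, and so
\[
C(V_0)=\frac1{2\pi^2}\int_0^\infty\kappa\,\Psi(\kappa)^2\,d\kappa,\qquad\Psi(\kappa)=2\re\int_0^\infty e^{i\kappa s+is^b/b}\,ds.
\]
Let $\beta=\pi/(2b)$. We rotate the contour to $s=re^{i\beta}$ and integrate by parts once. The result is
\[
\kappa\Psi(\kappa)=2\,\mathbb E\bigl[e^{-\kappa Z\sin\beta}\sin(\kappa Z\cos\beta)\bigr],
\]
where $Z$ is a random variable with $\mathbb P(Z>r)=e^{-r^b/b}$.

Let $Z'$ be an independent copy of $Z$. For $p>0$ we have
\[
\int_0^\infty e^{-p\kappa}\sin(\kappa x)\sin(\kappa x')\,\frac{d\kappa}\kappa=\frac14\log\frac{p^2+(x+x')^2}{p^2+(x-x')^2}.
\]
We apply this with $p=(Z+Z')\sin\beta$, $x=Z\cos\beta$ and $x'=Z'\cos\beta$. The integral of the absolute value is at most $\cot\beta$, so Fubini's theorem gives
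\[
\int_0^\infty\kappa\Psi^2\,d\kappa=\mathbb E\log\frac{(Z+Z')^2}{Z^2+Z'^2-2ZZ'\cos2\beta}=\mathbb E\log\frac{\cosh X+1}{\cosh X-\cos(\pi/b)},
\]
where $X=|\log(Z/Z')|$. Since $Z^b/b$ is a standard exponential variable, $\mathbb P(X\le x)=\tanh(bx/2)$. An integration by parts in $x$ now gives \eqref{C 1d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_const} (ii)]
Let $\alpha=\theta\cdot A\theta$. Completing the square gives $V_0(y+s\theta)=\alpha(s-s_0)^2+Q(y)$. Here $Q$ is a positive quadratic form on $\theta^\perp$ with determinant $\det A/\alpha$. Hence
\[
|\Psi|=2\pi\alpha^{-1/3}\Ai\bigl(\alpha^{-1/3}(\kappa+Q(y))\bigr).
\]
Rescaling $\kappa$ and $y$, we obtain
\begin{align*}
\int_{\theta^\perp}\int_0^\infty\kappa|\Psi|^2\,d\kappa\,dy&=\frac{4\pi^2\alpha^{\frac{d+2}6}}{\sqrt{\det A}}\int_{\R^{d-1}}\int_0^\infty\kappa\,\Ai(\kappa+|y|^2)^2\,d\kappa\,dy\\
&=\frac{4\pi^2\alpha^{\frac{d+2}6}}{\sqrt{\det A}}\,\frac{\pi^{\frac{d-1}2}}{\Gamma(\frac{d+3}2)}\int_0^\infty t^{\frac{d+1}2}\Ai(t)^2\,dt.
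\end{align*}
By \cite[Eq.~(9.11.15)]{NIST}, the last integral equals
\[
\frac{2\,\Gamma(\frac{d+3}2)}{\sqrt\pi\;12^{(d+8)/6}\,\Gamma(\frac{d+8}6)}.
\]
Inserting this into \eqref{def C} and using $|\Sd|=2\pi^{d/2}/\Gamma(d/2)$ gives \eqref{C harm}.
\end{proof}

\section{Asymptotics for cavities}\label{Section_cavity}

We show that each logarithmic scale $w$ of excess momentum with $1\ll w\ll k$ contributes the same amount. Subsection~\ref{Subsec_scale} treats a single scale. Subsection~\ref{Subsec_sum} sums over the scales.

\subsection{The contribution of one scale}\label{Subsec_scale}

For $k,w>0$, define a measure $\mu_{k,w}$ on $\R^2$ by
\begin{equation}\label{def mu}
\int F\,d\mu_{k,w}:=k^{1-d}\sum_j\int F\Bigl(\frac{\lambda_j-k^2}{2kw},\frac{|\xi|^2-k^2}{2kw}\Bigr)|\widehat u_j(\xi)|^2\,d\xi.
\end{equation}

\begin{prop}[\textbf{Scaling limit at intermediate scales}]\label{Prop_scale}
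Let $f,g\in C_c^\infty(\R)$ be real, with disjoint supports. If $w\to\infty$ and $k/w\to\infty$, then
\[
\int f(\sigma)^2g(\tau)^2\,d\mu_{k,w}(\sigma,\tau)\longrightarrow\gamma\iint\frac{f(\sigma)^2g(\tau)^2}{(\sigma-\tau)^2}\,d\sigma\,d\tau,
\]
where $\gamma$ is given by \eqref{def gamma}.
\end{prop}

From now on $K:=k/w$, and $T$ is given by \eqref{def T}. For an open set $O$, let $T_O:=(-\Delta_O-K^2)/(2K)$, where $-\Delta_O$ is the Dirichlet Laplacian. Bounded functions of $T_O$ are extended by zero on $L^2(\R^d\setminus O)$. A dilation and \eqref{HS2} give
\begin{equation}\label{mu coherent}
\int f(\sigma)^2g(\tau)^2\,d\mu_{k,w}=\frac{(wK)^{1-d}}{(2\pi)^d}\iint\|f(T_{w\Omega})\,g(T)\,\phi_{q,\xi}\|^2\,dq\,d\xi.
\end{equation}
The first lemma localises this integral near the wall and near the Fermi sphere.

\begin{lem}\label{Lem_dom}
Let $\delta=\dist(q,\partial(w\Omega))$. For every $n$ there is a constant $C_n$, independent of $w$ and $K\ge2$, such that
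\[
\|f(T_{w\Omega})\,g(T)\,\phi_{q,\xi}\|\le C_n\,\jb\delta^{-n}\,\jb{|\xi|-K}^{-n}.
\]
\end{lem}

\begin{proof}
Let $\psi_s:=e^{isT}g(T)\phi_{q,\xi}$. On the support of $g(T(\eta))$, the quantities $|\eta|-K$ and $\eta/K$ are uniformly bounded, and so are all derivatives of $T$. Differentiating the Fourier transform of $\psi_s$, we get
\begin{equation}\label{psi decay}
\|\jb{x-q}^n\psi_s\|+K^{-1}\|\jb{x-q}^n\nabla\psi_s\|\le C_n\jb s^n\jb{|\xi|-K}^{-n}.
\end{equation}
This proves the lemma if $\delta\le1$. It also does so if $q\notin w\Omega$, since $f(T_{w\Omega})=f(T_{w\Omega})\one_{w\Omega}$.

In the remaining case, let $\zeta(x)=\zeta_1((x-q)/\delta)$. Here $\zeta_1$ is a fixed smooth function with compact support in the open unit ball, equal to $1$ for $|x|\le\frac12$. Multiplication by $\zeta$ maps $H^2(\R^d)$ into the domain of $T_{w\Omega}$, and
\[
T_{w\Omega}\,\zeta-\zeta\,T=-\frac1{2K}\bigl(\Delta\zeta+2\nabla\zeta\cdot\nabla\bigr).
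\]
The coefficients on the right are supported in $\{|x-q|\ge\delta/2\}$. By Duhamel's formula and \eqref{psi decay},
\[
\|e^{itT_{w\Omega}}\zeta\psi_0-\zeta\psi_t\|\le C_n\jb t^{n+1}\delta^{-n}\jb{|\xi|-K}^{-n}.
\]
We integrate this against $\widehat f(t)$ and use $f(T)\psi_0=0$. This gives the required bound for $\|f(T_{w\Omega})\zeta\psi_0\|$. Finally, \eqref{psi decay} gives the same bound for $\|(1-\zeta)\psi_0\|$.
\end{proof}

The second lemma says that the reflected wave disappears in the weak limit. It needs no information about the wall at the scale of the wavelength.

\begin{lem}\label{Lem_weak}
Let $\HH$ be an open half-space with outer normal $\nu$, and let $O_n$ be open sets. Assume that every compact subset of $\HH$ is eventually contained in $O_n$. Assume also that every compact subset of $\R^d\setminus\overline\HH$ is eventually disjoint from $O_n$.

Let $K=K_n\to\infty$, $\tau\in\R$ and $\theta\in\Sd$ with $\theta\cdot\nu\ne0$. Put $\xi_n=(K_n+\tau)\theta$ and $A=\tau+\theta\cdot D$. Then for every $F\in C_0(\R)$,
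\[
e_{-\xi_n}F(T_{O_n})\,e_{\xi_n}\longrightarrow\one_\HH F(A)\one_\HH
\]
in the weak operator topology.
\end{lem}

\begin{proof}
The linear span of the functions $(t-z)^{-1}$, $z\notin\R$, is dense in $C_0(\R)$. So it is enough to treat these functions. Taking adjoints exchanges $z$ and $\bar z$, so we may also assume that $(\theta\cdot\nu)\im z>0$.

Let $\varphi\in L^2$ and $v_n:=e_{-\xi_n}(T_{O_n}-z)^{-1}e_{\xi_n}\varphi$. This sequence is bounded in $L^2$. Let $v$ be a weak limit point. Then $v=0$ almost everywhere outside $\HH$. Testing against functions in $C_c^\infty(\HH)$ and using \eqref{conj T}, we find that $(A-z)v=\varphi$ in $\HH$ in the sense of distributions.

The function $v_*:=\one_\HH(A-z)^{-1}\one_\HH\varphi$ has the same two properties. Hence in $\HH$,
\[
(v-v_*)(y+s\theta)=c(y)\,e^{i(z-\tau)s},\qquad y\in\theta^\perp.
\]
Each line in the direction $\theta$ meets $\HH$ in a half-line. By the choice of the sign of $\im z$, the exponential grows along this half-line. Since $v-v_*\in L^2$, we conclude that $v=v_*$.
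\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_scale}]
Choose finitely many functions $\zeta_i\in C_c^\infty(\R^d;[0,1])$, each supported in a Lipschitz chart, whose sum is $1$ near $\partial\Omega$. We insert $\zeta_i(q/w)$ in \eqref{mu coherent}. On the support of $1-\sum_i\zeta_i(q/w)$ we have $\delta\ge cw$. By Lemma~\ref{Lem_dom}, the contribution of this remainder tends to zero.

In a chart where $\Omega=\{x_d<\varphi(x')\}$, we use the coordinates
\[
q=w\,(x',\varphi(x'))+(0,r),\qquad\xi=(K+\tau)\theta.
\]
Then
\[
(wK)^{1-d}\,dq\,d\xi=(1+\tau/K)^{d-1}\,dx'\,dr\,d\tau\,d\theta.
\]
On the support of $\zeta_i(q/w)$ we have $\delta\ge c|r|$. Thus Lemma~\ref{Lem_dom} provides an integrable majorant.

By Rademacher's theorem, $\varphi$ is differentiable at almost every $x'$. Let $\nu$ be the outer normal at such a point. The sets $w\Omega-q$ then converge, in the sense of Lemma~\ref{Lem_weak}, to the half-space $\{x\cdot\nu<-r\nu_d\}$. By \eqref{conj T}, we also have $e_{-\xi}\,g(T)\,e_\xi\phi\to g(A)\phi$ in norm. We apply Lemma~\ref{Lem_weak} with $F=f^2$. For almost every $(x',r,\tau,\theta)$, it gives
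\[
\|f(T_{w\Omega})g(T)\phi_{q,\xi}\|^2\longrightarrow\|f(A)\,\one_{\{x\cdot\nu<-r\nu_d\}}\,g(A)\phi\|^2.
\]
The surface element is $dS=dx'/\nu_d$. After summing over the charts, we see that \eqref{mu coherent} converges to
\begin{equation}\label{limit integral}
\frac1{(2\pi)^d}\int_{\partial\Omega}\int_{\Sd}J\,d\theta\,dS,\qquad J:=\iint_{\R^2}\|f(A)\,\one_{\{x\cdot\nu<r\}}\,g(A)\phi\|^2\,dr\,d\tau.
\end{equation}

It remains to compute $J$. Write $x=y+s\theta$ with $y\in\theta^\perp$. The Gaussian $\phi$ is a product of normalised Gaussians in $y$ and in $s$, and $A$ acts only on $s$. For fixed $y$, the half-space becomes a half-line with endpoint $s_0=(r-y\cdot\nu)/(\theta\cdot\nu)$, so that $dr=|\theta\cdot\nu|\,ds_0$. The integral over $(s_0,\tau)$ is then the one-dimensional case of \eqref{HS2}. Therefore
\[
J=2\pi\,|\theta\cdot\nu|\;\|f(D_s)\one_{\{\pm s<0\}}\,g(D_s)\|_\HS^2=\frac{|\theta\cdot\nu|}{2\pi}\iint\frac{f(\sigma)^2g(\tau)^2}{(\sigma-\tau)^2}\,d\sigma\,d\tau.
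\]
In the last step we used that, off the diagonal, the kernel of $\one_{\{\pm s<0\}}$ in the Fourier representation has modulus $(2\pi|\sigma-\tau|)^{-1}$. Since $\int_{\Sd}|\theta\cdot\nu|\,d\theta=2v_{d-1}$, the limit \eqref{limit integral} has the stated value.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_cavity}}\label{Subsec_sum}

We first bound the smallest and the largest scales. Consider the pairs $(j,\xi)$ that enter $\Nout(k)$ or $\Nhole(k)$. Each carries the mass $|\widehat u_j(\xi)|^2\,d\xi$, and $k^2$ lies between $\lambda_j$ and $|\xi|^2$. We put
\[
t:=\frac{\bigl||\xi|^2-\lambda_j\bigr|}{2k}>0.
\]

\begin{lem}\label{Lem_ends}
Let $1\le L\le k$. The total mass of the pairs with $t\le2L$ or $t\ge k/L$ is at most $CL^2k^{d-1}$.
\end{lem}

\begin{proof}
If $t\le2L$, then $\bigl||\xi|-k\bigr|\le4L$. By \eqref{Parseval}, these pairs have mass at most $CLk^{d-1}$.

Now suppose that $t\ge k/L$, that is, $\bigl||\xi|^2-\lambda_j\bigr|\ge2k^2/L$. Let $\Lambda:=\{x\in\Omega:\dist(x,\partial\Omega)<1/k\}$. Since $\Omega$ is Lipschitz, $|\Lambda|\le C/k$. Choose $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on $\Omega\setminus\Lambda$ and $|\partial^\alpha\zeta|\le Ck^{|\alpha|}$ for $|\alpha|\le2$.

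For the pairs entering $\Nout$, we use the equation
\[
(-\Delta-\lambda_j)(\zeta u_j)=-2\operatorname{div}(u_j\nabla\zeta)+u_j\Delta\zeta\qquad\textup{on }\R^d.
\]
On the relevant set of $\xi$ we have $(k|\xi|+k^2)/(|\xi|^2-\lambda_j)\le CL$. Hence the integral of $|\widehat{\zeta u_j}|^2$ over this set is at most $CL^2\int_\Lambda|u_j|^2$. The same bound holds trivially for $(1-\zeta)u_j$. By \eqref{heat}, the sum over $\lambda_j\le k^2$ is at most $CL^2k^d|\Lambda|\le CL^2k^{d-1}$.

For the pairs entering $\Nhole$, fix $\xi$ with $|\xi|\le k$. The function $\zeta e_\xi$ lies in the domain of $H$, and
\[
\|(H-|\xi|^2)\zeta e_\xi\|^2\le Ck^4|\Lambda|,\qquad\|(1-\zeta)e_\xi\|_{L^2(\Omega)}^2\le|\Lambda|.
\]
By Bessel's inequality, the sum of $|\widehat u_j(\xi)|^2$ over the $j$ with $\lambda_j-|\xi|^2\ge2k^2/L$ is at most $CL^2/k$. Integrating over $|\xi|\le k$ gives the claim.
\end{proof}

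It remains to add up the intermediate scales.

\begin{proof}[Proof of Theorem~\ref{Thm_cavity}]
Let $\eta\ge0$ be continuous and supported in $[1,2]$, with $\int\eta(t)\,dt/t=1$. Then $\int_0^\infty\eta(t/w)\,dw/w=1$ for every $t>0$. By \eqref{def mu}, it follows that
\begin{equation}\label{sum scales}
\Nout(k)=k^{d-1}\int_0^\infty\Bigl(\int F\,d\mu_{k,w}\Bigr)\frac{dw}w,\qquad F(\sigma,\tau):=\eta(\tau-\sigma)\,\one_{\{\sigma\le0<\tau\}}.
\end{equation}

Let $w\to\infty$ and $k/w\to\infty$. Consider a bounded rectangle whose closure does not meet the diagonal. Its indicator can be approximated from above and from below by products $f^2\otimes g^2$ as in Proposition~\ref{Prop_scale}. So its $\mu_{k,w}$-measure converges to its measure under $\gamma(\sigma-\tau)^{-2}\,d\sigma\,d\tau$. The function $F$ is Riemann integrable and has compact support away from the diagonal. Hence
\[
\int F\,d\mu_{k,w}\longrightarrow\gamma\iint_{\sigma\le0<\tau}\frac{\eta(\tau-\sigma)}{(\tau-\sigma)^2}\,d\sigma\,d\tau=\gamma\int_0^\infty\eta(t)\,\frac{dt}t=\gamma.
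\]
Consequently, for every $\varepsilon>0$ there is an $L\ge1$ such that
\[
\Bigl|\int F\,d\mu_{k,w}-\gamma\Bigr|\le\varepsilon\qquad\textup{whenever }L\le w\le k/L.
\]

In \eqref{sum scales}, the range $w\le L$ involves only pairs with $t\le2L$. The range $w\ge k/L$ involves only pairs with $t\ge k/L$. By Lemma~\ref{Lem_ends}, for $k\ge L^2$ we obtain
\[
\bigl|k^{1-d}\Nout(k)-\gamma\log(k/L^2)\bigr|\le\varepsilon\log(k/L^2)+CL^2.
\]
We divide by $\log k$, let $k\to\infty$, and then let $\varepsilon\to0$. This proves the assertion for $\Nout$. The same argument with $F(\sigma,\tau)=\eta(\sigma-\tau)\one_{\{\tau\le0<\sigma\}}$ proves it for $\Nhole$.
\end{proof}

\end{document}
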